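\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{\mathbb{R}}
\newcommand\B{\mathbb{B}}
\newcommand\CN{\mathcal{N}}
\newcommand\CM{\mathcal{M}}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{Centered Ader decompositions and the extremal Gr\"unbaum distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grundbacher and Kobos proved that every affinely-optimal containment chain of three convex bodies in $\R^n$ has a John-type decomposition, called an Ader decomposition, with at most $(n+1)^2$ contact pairs. They asked whether the contact points can also be centered, as they can for positions of maximal volume. We show that a weighted centering condition always holds. The full condition holds in the plane and for smooth or strictly convex bodies, but it can fail in every dimension $n \geq 3$. We also show that the bound $(n+1)^2$ is sharp, and that ellipsoids are the only bodies for which the decomposition guarantees optimality. For bodies at the maximal Gr\"unbaum distance $n$, we obtain an Ader decomposition consisting of two concentric John decompositions of the identity. With it, we prove the conjecture of Jim\'enez and Nasz\'odi that one of the bodies is then a simplex in two new cases: for all planar bodies and, in every dimension, when one body lies in an explicit open and dense set.
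\end{abstract}

\section{Introduction and Results}

When a convex body is placed optimally inside another one, the points where their boundaries meet usually satisfy a system of linear identities. The model for such results is John's description \cite{john} of the ellipsoid of maximal volume. Gordon, Litvak, Meyer, and Pajor extended its necessity part to arbitrary \emph{convex bodies}, i.e., compact convex subsets of $\R^n$ with non-empty interior. Throughout, $n \geq 2$. A \emph{contact pair} $(y,a)$ of convex bodies $K \subseteq L$ is formed by a common boundary point $y$ and a non-zero outer normal $a$ of $L$ at $y$.

\begin{theorem}[{\cite[Theorem~3.8]{glmp}}]
\label{thm:glmp}
Let $K \subseteq L$ be convex bodies in $\R^n$ such that no affine image of $K$ inside $L$ has larger volume than $K$. After a common translation of both bodies, there are contact pairs $(y^i,a^i)$ and weights $\lambda_i>0$, $i=1,\ldots,N$, with $\langle y^i,a^i\rangle=1$ and
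\[
	\sum_{i=1}^N \lambda_i y^i (a^i)^T = I_n,
	\qquad
	\sum_{i=1}^N \lambda_i a^i = \sum_{i=1}^N \lambda_i y^i = 0.
\]
\end{theorem}

For approximation by homothetic copies, the analogous theory began with Ader \cite{ader} and was recently developed by Grundbacher and Kobos \cite{gk1,gk2}. They call a chain of convex bodies
\begin{equation}
\label{eq:chain}
	rL_1+c \subseteq K \subseteq RL_2+d,
\end{equation}
where $r,R>0$ and $c,d\in\R^n$, \emph{affinely-optimal} if no affine image of $K$ fits into such a chain with a smaller ratio $R/r$. For $L_1=L_2=L$, the optimal ratio is the \emph{Banach--Mazur distance} $d_{BM}(K,L)$; see \cite{lassakszarek} for a survey. An \emph{Ader decomposition} of \eqref{eq:chain} with \emph{matrix} $A$ consists of $N\geq1$ contact pairs $(y^i,a^i)$ of the first inclusion, $M \geq 1$ contact pairs $(z^j,b^j)$ of the second, and weights $\lambda_i,\mu_j>0$ such that
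\[
	\sum_{i=1}^N \lambda_i y^i (a^i)^T = \sum_{j=1}^M \mu_j z^j (b^j)^T = A
	\quad\text{and}\quad
	\sum_{i=1}^N \lambda_i a^i = \sum_{j=1}^M \mu_j b^j = 0.
\]

\begin{theorem}[{\cite[Theorem~1.4]{gk2}}]
\label{thm:gk}
Every affinely-optimal chain has an Ader decomposition with $N+M \leq (n+1)^2$.
\end{theorem}

Unlike Theorem~\ref{thm:glmp}, this result balances only the normals. It is left open in \cite{gk2} whether a corresponding condition on the contact points can be added. We call an Ader decomposition \emph{centered} at $p,q\in\R^n$ if
\[
	\langle y^i-p,a^i\rangle = \langle z^j-q,b^j\rangle = 1 \ \text{ for all } i,j
	\quad\text{and}\quad
	\sum_{i=1}^N \lambda_i (y^i-p) = \sum_{j=1}^M \mu_j (z^j-q) = 0.
\]
We allow two centers because even optimal inner and outer ellipsoids need not be concentric. Our first result strengthens Theorem~\ref{thm:gk} and gives the positive part of the answer.

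\begin{theorem}
\label{thm:centered}
For every Ader decomposition of a chain \eqref{eq:chain}, there are points $p\in rL_1+c$ and $q\in K$ with
\begin{equation}
\label{eq:balanced}
	\sum_{i=1}^N \lambda_i \langle y^i-p,a^i\rangle (y^i-p)
	= \sum_{j=1}^M \mu_j \langle z^j-q,b^j\rangle (z^j-q) = 0.
\end{equation}
The decomposition can be replaced by a centered one, with the same matrix $A$ and no more contact pairs, in each of the following cases:
\begin{enumerate}[(i)]
\item $n=2$.
\item Each of the two inclusions involves a smooth or strictly convex body.
\item All eigenvalues of $A$ have positive real part.
\end{enumerate}
In particular, an affinely-optimal chain satisfying (i) or (ii) has a centered Ader decomposition with $N+M\leq(n+1)^2$.
\end{theorem}

The next theorem gives the negative part of the answer and rules out two other improvements of Theorem~\ref{thm:gk}. Its last assertion is a converse to \cite[Theorems~1.5 and~1.6]{gk2}, by which an Ader decomposition implies optimality if $K$ or $L_1=L_2$ is an ellipsoid.

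\begin{theorem}
\label{thm:limits}
\leavevmode
\begin{enumerate}[(i)]
\item For every $n\geq3$, there is a chain of polytopes $L\subseteq K\subseteq\rho L$ in $\R^n$ with $\rho=d_{BM}(K,L)$ that has no centered Ader decomposition.
\item For every $n\geq2$, there is a chain $L\subseteq K\subseteq\rho L$ in $\R^n$ with $\rho=d_{BM}(K,L)$ whose Ader decompositions all satisfy $N+M\geq(n+1)^2$.
\item If a convex body $K$ is not an ellipsoid, then there is a chain $rK+c\subseteq T(K)\subseteq RK+d$, with $T$ linear, that has an Ader decomposition but is not affinely-optimal.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:gk} also leaves the matrix $A$ unspecified, which makes it hard to apply. We determine $A$ for a problem that is named in \cite{gk2} as a motivation. Let $d^-(K,L)$ be the least $\rho>0$ such that $K'\subseteq L\subseteq-\rho K'+v$ for an affine image $K'$ of $K$ and a vector $v$. This quantity is symmetric in $K$ and $L$, and the \emph{Gr\"unbaum distance} is $d_G=\min\{d_{BM},d^-\}$. Theorem~\ref{thm:glmp} gives $d^-(K,L)\leq n$ (see \cite[Theorem~5.1]{glmp}). Hence, $d_G(K,L)=n$ implies $d^-(K,L)=n$.

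\begin{theorem}
\label{thm:identity}
Let $K,L\subseteq\R^n$ be convex bodies with $d^-(K,L)=n$. After affine transformations of $K$ and $L$, we have $K\subseteq L\subseteq-nK$, the body $K$ has maximal volume among its affine images in $L$, and this chain has an Ader decomposition with matrix $I_n$ that is centered at $p=q=0$.
\end{theorem}

Jim\'enez and Nasz\'odi \cite{jn} conjectured that $d_G(K,L)=n$ forces $K$ or $L$ to be a simplex, and proved this when one of the bodies is smooth or strictly convex. Stability versions were obtained in \cite{kobosstab} for smooth bodies and in \cite{bgg} for the Euclidean ball $\B^n$. In the plane, Kobos \cite{kobosplane} proved the conjecture when one body is centrally-symmetric, and without symmetry for all contact configurations but one. The following theorem contains these cases of the conjecture. By a \emph{face} of $L$ we mean its intersection with a supporting hyperplane.

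\begin{theorem}
\label{thm:jn}
Let $K,L\subseteq\R^n$ be convex bodies with $d_G(K,L)=n$ or, more generally, $d^-(K,L)=n$.
\begin{enumerate}[(i)]
\item If $n=2$, then $K$ or $L$ is a triangle.
\item If every face of $L$ lies in a translate of $\theta L$ for some $0\leq\theta<\frac15$, then $K$ is a simplex.
\item If any two affine functions that map $L$ onto $[0,1]$ and have a common zero in $L$ differ by less than $\frac1{2n}$ on $L$, then $K$ is a simplex.
\end{enumerate}
\end{theorem}

The bodies $L$ in (ii) form an open and dense set, which contains all $L$ with $d_{BM}(L,\B^n)<1.01$, whatever the dimension (Corollary~\ref{cor:ball}). We do not prove the conjecture for arbitrary pairs in dimensions $n\geq3$.

Theorems~\ref{thm:centered}--\ref{thm:jn} are proved in Sections~\ref{sec:centering}--\ref{sec:jn}, respectively. The main step toward the last two is to show that, at distance $n$, some affine map of maximal determinant from $K$ into $L$ factors through a simplex of possibly larger dimension.

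\section{Centering an Ader Decomposition}
\label{sec:centering}

We shall treat decompositions as affine maps. Let $f_1,\ldots,f_M$ be affine functions with $\sum_j f_j=1$, and let $z^1,\ldots,z^M$ be points. The map $x\mapsto\sum_j f_j(x)z^j$ has the linear part $X=\sum_j z^j(\nabla f_j)^T$. If $T$ is an affine map with linear part $B$, then summing the equalities $f_j(T(z^j))=f_j(T(0))+\langle Bz^j,\nabla f_j\rangle$ gives
\begin{equation}
\label{eq:trace}
	\sum_{j=1}^M f_j(T(z^j)) = 1+\tr(BX).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:centered}]
The two inclusions can be handled separately and in the same way. We treat the first and write it as $C\subseteq K$. For $x\in\inte(K)$, we have $\tr(A)=\sum_i\lambda_i\langle y^i-x,a^i\rangle>0$. The affine functions
\[
	g_i(x)=\frac{\lambda_i\langle y^i-x,a^i\rangle}{\tr(A)}
\]
are non-negative on $K$, sum to $1$, and satisfy $g_i(y^i)=0$. The map $G(x)=\sum_i g_i(x)y^i$ has the linear part $-A/\tr(A)$. It sends $\conv\{y^1,\ldots,y^N\}\subseteq C$ into itself, so it has a fixed point $p$ there. The equality $G(p)=p$ is the first half of \eqref{eq:balanced}.

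Let $J=\{i: g_i(p)>0\}$. If $J$ contains all indices, then dividing $a^i$ and multiplying $\lambda_i$ by $\langle y^i-p,a^i\rangle>0$ gives the centered form. Suppose that some index $k$ is missing from $J$. Since $p=\sum_{i\in J}g_i(p)y^i$, every such $g_k$ vanishes on
\[
	F=\aff\{y^i : i\in J\}\ni p.
\]
For $i\in J$, we have $g_i(y^i)=0<g_i(p)$. Thus, $[y^i,p]$ is a non-degenerate segment in $\bd(C)\cap\bd(K)$, and $\{g_i=0\}$, $\{g_k=0\}$ are different hyperplanes supporting both bodies at $y^i$. This is impossible in case (ii).

On $F$, we have $\sum_{i\in J}g_i=1$ and $G=\sum_{i\in J}g_i y^i$. Hence, the subspace $U=F-p\neq\R^n$ is invariant under $A$. Applying \eqref{eq:trace} within $F$ gives
\[
	0=\sum_{i\in J}g_i(y^i)=1-\frac{\tr(A|_U)}{\tr(A)}.
\]
Therefore, $A$ induces an operator of trace $0$ on $\R^n/U\neq\{0\}$. This is impossible in case (iii).

In case (i), the set $F$ is a line, and it equals $\{g_k=0\}$ for every $k\notin J$. For $i\in J$, the function $g_i$ is not constant on $F$, so $y^i$ is an endpoint of the segment $C\cap F$. Both endpoints occur because $y^i\neq p$; say they are $y^1,y^2$ with $1,2\in J$. For each $k\notin J$, write $y^k=ty^1+(1-t)y^2$ with $t\in[0,1]$, delete the $k$-th pair, and add $t\lambda_ka^k$ and $(1-t)\lambda_ka^k$ to $\lambda_1a^1$ and $\lambda_2a^2$, respectively. This produces contact pairs with the same sums $\sum_i\lambda_iy^i(a^i)^T$ and $\sum_i\lambda_ia^i$. Now all contact points lie on $F$, and no normal is perpendicular to $F$. If we repeat the construction for these pairs, then no index is missing from $J$, since its function would have to vanish on a non-degenerate segment in $F$.
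\end{proof}

\section{Limits of the Ader Decomposition}
\label{sec:limits}

The examples for Theorem~\ref{thm:limits}~(i) and (ii) must be globally optimal, while contact pairs carry only local information. The following lemma bridges this gap by taking the two bodies close to each other.

\begin{lemma}
\label{lem:realization}
Let $K\subseteq\R^n$ be a convex body with $0\in\inte(K)$, and let $Y\subseteq\bd(K)$ be finite. For $j=1,\ldots,M$, let $b^j$ be an outer normal of $K$ at $z^j\in\bd(K)$ with $\langle y-z^j,b^j\rangle<0$ for all $y\in Y$. Suppose that
\begin{equation}
\label{eq:local}
	\max_j\,\langle T^{-1}(z^j)+w-z^j,b^j\rangle\geq0
\end{equation}
for all $w\in\R^n$ and all affine maps $T$ in a fixed neighborhood of the identity that satisfy $T(Y)\subseteq K$. Then there is a chain $L\subseteq K\subseteq\rho L$ with $\rho=d_{BM}(K,L)$ such that
\begin{enumerate}[(a)]
\item $L\cap\bd(K)\subseteq\conv(Y)$, and
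\item for every contact pair $(z,b)$ of $K$ and $\rho L$, the vector $b$ is a non-negative combination of those $b^j$ for which $\langle z-z^j,b^j\rangle=0$.
\end{enumerate}
If $K$ is a polytope, then so is $L$.
\end{lemma}
\begin{proof}
Let $H=\{x:\langle x-z^j,b^j\rangle\leq0\text{ for all }j\}$, and for $\rho>1$ put
\[
	L=\conv\big(Y\cup\rho^{-1}(H\cap\sqrt\rho K)\big).
\]
For $\rho$ close to $1$, we have $\rho Y\subseteq H$, and hence
\[
	L\subseteq K\subseteq H\cap\sqrt\rho K\subseteq\rho L\subseteq H.
\]
Properties (a) and (b) follow from $K\subseteq\inte(\sqrt\rho K)$.

Suppose that $d_{BM}(K,L)<\rho$ along a sequence $\rho\to1$. Then there are invertible affine maps $T_\rho$ and vectors $w_\rho$ with
\begin{equation}
\label{eq:better}
	T_\rho(L)\subseteq K
	\quad\text{and}\quad
	T_\rho^{-1}(K)+w_\rho\subseteq\inte(\rho L).
\end{equation}
Since $\rho^{-1}K\subseteq L\subseteq K$, the maps $T_\rho$ are bounded and $|\det T_\rho|\geq\rho^{-n}$. A subsequence therefore converges to a map $T_1$ with $T_1(K)=K$. Replacing $T_\rho$ by $T_1^{-1}\circ T_\rho$ preserves \eqref{eq:better}, so we may assume that $T_\rho$ tends to the identity. But $T_\rho(Y)\subseteq K$ and $T_\rho^{-1}(z^j)+w_\rho\in\inte(H)$ for all $j$, which contradicts \eqref{eq:local}.
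\end{proof}

Below, $\|\cdot\|$ is the Euclidean norm of a vector or matrix. We write $I_n+E$ for the linear part of $T$ and use the identity
\begin{equation}
\label{eq:inverse}
	(I_n+E)^{-1}=I_n-E+(I_n+E)^{-1}E^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:limits}~(i)]
We use affine coordinates $(\xi,h)$ on $\R^n$, where $\xi\in\R^n$ satisfies $\sum_i\xi_i=1$ and $h\in\R$. Let $e^1,\ldots,e^n$ be the standard basis and let $\beta=(-\frac12,\frac34,\frac34,0,\ldots,0)$. For a small $\eta>0$, put $\tau_i=1-(\beta_i+\frac14)\eta$ and $\sigma=\sum_i\tau_i-1$. For $i=1,\ldots,n$, define points and affine functions by
\[
	y^i=(e^i,0),\qquad z^i=(\tau-\sigma e^i,\eta),\qquad
	\varphi_i=\xi_i+\beta_ih,\qquad \zeta_i=\frac{\tau_i-\xi_i}{\sigma}.
\]
Let $K$ be the convex hull of these $2n$ points and of a small $(n-1)$-simplex in $\{h=0\}$ that has $y^0=(\beta,0)$ in its relative interior. We place the origin in $\inte(K)$.

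For $i,k\geq1$, we have $\varphi_i(y^k)=\zeta_i(z^k)=\delta_{ik}$, $\varphi_i(y^0)\leq\frac34$, and $\varphi_i(z^k)\leq1-\frac\eta4$. As $\eta\to0$, we have $\tau_i\to1$ and $\sigma\to n-1\geq2$, so $\zeta_i<1$ on $Y=\{y^0,\ldots,y^n\}$ for small $\eta$. Thus, $\varphi_i$ and $\zeta_i$ attain their maximum $1$ over $K$ only at $y^i$ and $z^i$, respectively. Moreover, the families $(\varphi_1,\ldots,\varphi_n,-h)$ and $(\zeta_1,\ldots,\zeta_n)$ both sum to $1$, and
\[
	\sum_{i=1}^n\varphi_i\,y^i-h\,y^0=(\xi,0),
	\qquad
	\sum_{j=1}^n\zeta_j\,z^j=(\xi,\eta).
\]
These two affine maps have the same linear part $\Pi$, which is a projection of rank $n-1$.

We verify \eqref{eq:local} for $b^j=\nabla\zeta_j$. Let $T(Y)\subseteq K$. Since $K$ is a polytope and the vectors $y^i-y^k$ span the range of $\Pi$, formula \eqref{eq:trace} gives
\[
	\tr(E\Pi)=\sum_{i=1}^n\big(\varphi_i(T(y^i))-1\big)-h(T(y^0))
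	\leq-c_1\sum_{i=1}^n\|T(y^i)-y^i\|\leq-c_2\|E\Pi\|
\]
with $c_1,c_2>0$ independent of $T$. By \eqref{eq:trace} and \eqref{eq:inverse},
\[
	\sum_{j=1}^n\big(\zeta_j(T^{-1}(z^j)+w)-1\big)
	=-\tr(E\Pi)+\tr\big((I_n+E)^{-1}E^2\Pi\big)
	\geq\big(c_2-\|(I_n+E)^{-1}E\|\big)\|E\Pi\|,
\]
which is non-negative for small $E$.

Take the chain from Lemma~\ref{lem:realization}, and suppose that it has a centered Ader decomposition. By (b), its outer contact pairs have the form $(z^j,t\nabla\zeta_j)$ with $t>0$. Every linear dependence of the $\nabla\zeta_j$ has equal coefficients, so after scaling the weights we have $A=\Pi$.

By (a), the center $p$ and all inner contact points lie in $\conv(Y)\subseteq\{h=0\}$. Each inner pair $(y,a)$ in the decomposition satisfies $\langle y-p,a\rangle=1$, so $y$ is not in the relative interior of the facet $K\cap\{h=0\}$. As $y^0$ does lie in this relative interior, we get $y\in\conv\{y^1,\ldots,y^n\}$. The vector $a$ is then an outer normal of $K$ at each $y^i$ with $\xi_i(y)>0$. Substituting $y=\sum_i\xi_i(y)y^i$ into the decomposition, we obtain
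\[
	\Pi=\sum_{i=1}^n y^i(c^i)^T,\qquad\sum_{i=1}^n c^i=0,
\]
with $c^i$ in the normal cone of $K$ at $y^i$. The vectors $\nabla\xi_i$ satisfy the same equations, so $c^i=\nabla\xi_i$ by the affine independence of $y^1,\ldots,y^n$. Hence, $\xi_1$ is maximized over $K$ at $y^1$. This contradicts $\xi_1(z^2)=1+\frac\eta4>\xi_1(y^1)$.
\end{proof}

For the remaining two parts, we assign to inner and outer contact pairs the vectors
\begin{equation}
\label{eq:vectors}
	(ya^T,a,0)\quad\text{and}\quad(-zb^T,0,b)
\end{equation}
in the space $W=\R^{n\times n}\times\R^n\times\R^n$ of dimension $n^2+2n$. Ader decompositions are exactly the positive linear dependences of such vectors. Indeed, a positive dependence must involve both kinds, because $\sum_i\lambda_ia^i=0$ implies $\sum_i\lambda_i\langle y^i,a^i\rangle>0$, and likewise for outer pairs. A linear functional on $W$ is given by a triple $(E,v,w)$, and its values on \eqref{eq:vectors} are $\langle Ey+v,a\rangle$ and $\langle w-Ez,b\rangle$.

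\begin{proof}[Proof of Theorem~\ref{thm:limits}~(ii)]
The body $K=\{x:\sum_k(x_k^2+x_k^4)\leq1\}$ is strictly convex and has a connected, real-analytic boundary. Its John ellipsoid is an origin-centered ball, so its affine symmetries are orthogonal maps. They permute the $2n$ boundary points nearest to the origin, which lie on the coordinate axes. Hence, there are only finitely many of them.

Let $a(x)$ be the outer unit normal at $x\in\bd(K)$, and let $\Phi(x)$ and $\Psi(x)$ be the two vectors \eqref{eq:vectors} formed from $(x,a(x))$. A non-zero affine vector field tangent to $\bd(K)$ would generate infinitely many symmetries. Thus, the values of $\Phi$ span $W_1=\R^{n\times n}\times\R^n\times\{0\}$, and those of $\Psi$ span $W_2=\R^{n\times n}\times\{0\}\times\R^n$. The surface integral of $\Phi+\Psi$ vanishes, so no non-zero linear functional is non-negative on all these values. Consequently, there are finite sets $Y,Z\subseteq\bd(K)$ with
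\begin{equation}
\label{eq:interior}
	0\in\inte\big(\conv(\Phi(Y)\cup\Psi(Z))\big).
\end{equation}

By a small perturbation of the points, we may additionally assume that they are pairwise distinct, that any $n$ of their normals are linearly independent, and that any $N\geq n$ vectors from $\Phi(Y)$ and $M\geq n$ vectors from $\Psi(Z)$ are jointly linearly independent whenever $N+M\leq\dim(W)$. By analyticity, it suffices to check that each of these conditions holds for some choice of points. For the last one, begin with $n$ values of $\Phi$ and $n$ values of $\Psi$, each taken at points with independent normals. A proper subspace of $W$ containing these $2n$ vectors contains neither $W_1$ nor $W_2$. We can therefore keep adding independent values of either map until we reach a basis.

It follows that every positive dependence in $\Phi(Y)\cup\Psi(Z)$ uses more than $n$ vectors of each kind, and hence at least $\dim(W)+1=(n+1)^2$ vectors in total.

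We apply Lemma~\ref{lem:realization} with $Z=\{z^1,z^2,\ldots\}$ and $b^j=a(z^j)$. To check \eqref{eq:local}, let $T(x)=x+Ex+v$ satisfy $T(Y)\subseteq K$. Then $\langle Ey+v,a(y)\rangle\leq0$ for all $y\in Y$. By \eqref{eq:interior}, there is a constant $c_3>0$, independent of $T$, such that
\[
	\max_j\,\langle w-Ez^j,b^j\rangle\geq c_3\|E\|\quad\text{for all }w\in\R^n.
\]
In view of \eqref{eq:inverse}, the left-hand side of \eqref{eq:local} is at least $c_3\|E\|-O(\|E\|^2)$, which is non-negative for small $E$. Finally, since $K$ is smooth and strictly convex, (a) and (b) show that all contact pairs of the resulting chain come from $Y$ and $Z$.
\end{proof}

The last part uses the topology of the rotation group. For earlier uses of this idea, see \cite{weber} on Auerbach bases and the saddle-type John positions in \cite{ap}.

\begin{proof}[Proof of Theorem~\ref{thm:limits}~(iii)]
Let the centroid of $K$ be the origin, and consider the convex function $\alpha(X)=\min\{\rho\geq0:X(K)\subseteq\rho K+v\text{ for some }v\}$ on $\R^{n\times n}$. For invertible $T$, the least ratio $R/r$ in a chain $rK+c\subseteq T(K)\subseteq RK+d$ is $f(T)=\alpha(T)\alpha(T^{-1})$. On $SL(n)$ we have $\alpha\geq1$. Hence, the sublevel sets of $f$ in $SL(n)$ are compact, and $f$ takes its minimum $1$ exactly on the compact group $\Gamma=\{T\in SL(n):T(K)=K\}$. Suppose that for no $T\in SL(n)\setminus\Gamma$ does a chain of ratio $f(T)$ have an Ader decomposition. We show that $K$ is an ellipsoid.

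The right derivative of $s\mapsto\log f(e^{sE}T)$ at $0$ is
\[
	D(T,E)=\frac{\alpha'(T;ET)}{\alpha(T)}+\frac{\alpha'(T^{-1};-T^{-1}E)}{\alpha(T^{-1})},
\]
where $\alpha'$ denotes the directional derivative. By the convexity of $\alpha$, the function $D$ is upper semicontinuous, and it is sublinear in $E$.

Fix $T\in SL(n)\setminus\Gamma$ and a chain of ratio $f(T)$. The vectors \eqref{eq:vectors} with unit normals form a compact set whose convex hull misses $0$. By separation, there are $E,v,w$ with $\langle Ey+v,a\rangle\geq1$ and $\langle w-Ez,b\rangle\geq1$ for all these contact pairs. By compactness, there is $\delta>0$ such that for small $s>0$,
\[
	e^{-sE}(rK+c)-sv+\delta s\B^n\subseteq T(K),
	\qquad
	e^{sE}T(K)-sw+\delta s\B^n\subseteq RK+d.
\]
Thus, $D(T,E)<0$. As $f$ is invariant under positive scaling, we may take $\tr(E)=0$.

Let $V$ be a tubular neighborhood of $\Gamma$ in $SL(n)$. Choose $\varepsilon>0$ with $\{f\leq1+\varepsilon\}\subseteq V$, and let $m$ be the maximum of $f$ on $SO(n)$. A partition of unity gives a smooth, compactly supported vector field $T\mapsto E(T)T$ on $SL(n)$ such that $D(T,E(T))$ is non-positive everywhere and at most a negative constant on $\{1+\varepsilon\leq f\leq m\}$. Its flow moves $SO(n)$ into $V$ in finite time. Therefore, the inclusion $SO(n)\to SL(n)$ is homotopic to a map into $\Gamma$. This inclusion is a homotopy equivalence, and the top-dimensional homology of $SO(n)$ is non-zero, so $\dim(\Gamma)\geq\dim(SO(n))$. Being compact, $\Gamma$ is conjugate to a subgroup of $SO(n)$, and hence to $SO(n)$ itself. Thus, $K$ is an ellipsoid.
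\end{proof}

\section{The Decomposition at the Extremal Gr\"unbaum Distance}
\label{sec:identity}

Fix convex bodies $K,L\subseteq\R^n$. We call an affine map \emph{nuclear} if it has the form
\[
	x\mapsto\sum_{j=1}^M f_j(x)z^j,
\]
where $z^j\in L$, and the $f_j$ are non-zero affine functions that are non-negative on $K$ and sum to $1$. Such a map sends $K$ into $L$ through a simplex with $M$ vertices. For origin-symmetric bodies, the linear parts of these maps form the unit ball of the nuclear norm. In the language of cones, they are entanglement-breaking maps (see, e.g., \cite{amh}). We need the following affine version of trace duality.

\begin{lemma}
\label{lem:duality}
The set $\CN$ of linear parts of nuclear maps is a convex body in $\R^{n\times n}$ with $0\in\inte(\CN)$. For every $S\in\R^{n\times n}$,
\[
	\max_{X\in\CN}\tr(SX)=\min\{\rho\geq0:-S(L)\subseteq\rho K+v\text{ for some }v\in\R^n\}.
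\]
\end{lemma}
\begin{proof}
We may assume that $0\in\inte(K)$. The affine functions that are non-negative on $K$ are then $\mu(1-\langle x,w\rangle)$ with $\mu\geq0$ and $w$ in the polar body $K^\circ$. Hence, $\CN=\{X:(X,0)\in\CM\}$ for the compact convex set
\[
	\CM=\conv\{(-zw^T,w):z\in L,\ w\in K^\circ\}.
\]
The right-hand side of the claimed formula equals
\[
	\min_v\max_{z\in L,\,w\in K^\circ}\langle-Sz-v,w\rangle
	=\min_v\max_{(X,w)\in\CM}\big(\tr(SX)-\langle v,w\rangle\big).
\]
By the minimax theorem, this is $\max_{X\in\CN}\tr(SX)$. The value is positive for every $S\neq0$, so $0\in\inte(\CN)$.
\end{proof}

The next lemma is the key step. Its proof uses the idea of Lewis \cite{lewis} to maximize the determinant over the unit ball of an arbitrary norm on operators. We apply it to a mixture of two gauges, which are forced to agree at the maximizer.

\begin{lemma}
\label{lem:nuclear}
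If $d^-(K,L)=n$, then the maximum of $|\det|$ over all affine maps from $K$ into $L$ is attained by a nuclear map.
\end{lemma}
\begin{proof}
Let $\alpha(X)=\min\{\rho\geq0:X(K)\subseteq\rho L+v\text{ for some }v\}$, and let $\nu$ be the gauge function of $\CN$. Both functions are sublinear and positive away from $0$, and $\alpha\leq\nu$. For $t\in[0,1)$, put $\gamma_t=(1-t)\alpha+t\nu$ and let $X_t$ maximize $|\det|$ on the convex body $\{\gamma_t\leq1\}$. This body contains $\CN$. Differentiating $\log|\det|$ along the segment from $X_t$ to any $X\in\CN$ gives $\tr(X_t^{-1}X)\leq n$.

By Lemma~\ref{lem:duality}, the body $L$ lies in a translate of $-nX_t(K)$. It also contains a translate of $X_t(K)/\alpha(X_t)$. Hence, $n=d^-(K,L)\leq n\alpha(X_t)$, that is, $\alpha(X_t)\geq1$. For $t>0$, the inequality $\gamma_t(X_t)\leq1$ now forces $\nu(X_t)\leq1$, so $X_t\in\CN$. Finally,
\[
	|\det X_t|\geq\gamma_t(X_0)^{-n}|\det X_0|\to|\det X_0|\quad\text{as }t\to0,
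\]
and the claim follows from the compactness of $\CN$.
\end{proof}

Replacing $K$ by its image under such a map, we reach the following situation:
\begin{equation}
\label{eq:position}
\begin{gathered}
	K\subseteq L\text{ has maximal volume among its affine images in }L,\\
	\text{and the identity has a nuclear representation }x=\textstyle\sum_{j=1}^M f_j(x)z^j.
\end{gathered}
\end{equation}
The last relation in the next lemma is a form of the equality conditions in \cite[Proposition~10]{jn}.

\begin{lemma}
\label{lem:complementary}
Assume \eqref{eq:position}. Translate both bodies and choose $y^i,a^i,\lambda_i$ as in Theorem~\ref{thm:glmp}, and put $g_i(x)=\frac{\lambda_i}{n}(1-\langle x,a^i\rangle)$. Then $0\in\inte(K)$, $L\subseteq-nK$, and for all $x\in\R^n$ and all $i,j$,
\[
	\sum_{k=1}^N g_k(x)y^k=-\frac xn,
	\qquad
	f_j\Big(-\frac{z^j}{n}\Big)=0,
	\qquad
	f_j(y^i)\,g_i(z^j)=0.
\]
\end{lemma}
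\begin{proof}
The points $y^i\in K$ span $\R^n$ and have a positive linear dependence, so $0\in\inte(K)$. Taking traces in Theorem~\ref{thm:glmp} gives $\sum_i\lambda_i=n$. The identities in that theorem now yield $\sum_ig_i=1$ and the first formula. Since the $g_i$ are non-negative on $L$, we get $-\frac1nL\subseteq K$. By \eqref{eq:trace},
\[
	\sum_{i,j}f_j(y^i)\,g_i(z^j)=\sum_j f_j\Big(-\frac{z^j}n\Big)=1+\tr\Big(-\frac1nI_n\Big)=0.
\]
All terms in both sums are non-negative, so they vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
By Lemma~\ref{lem:nuclear}, we may work in the setting of Lemma~\ref{lem:complementary}. The pairs $(y^i,a^i)$ give the inner half of the decomposition. Since $0\in\inte(K)$, we have $f_j(0)>0$ and can write $f_j(x)=\frac{\mu_j}{n}(1+n\langle x,b^j\rangle)$ with $\mu_j>0$. Then $\langle x,b^j\rangle\leq1$ on $-nK$, with equality at $z^j$. Thus, $(z^j,b^j)$ is a contact pair of $L$ and $-nK$. Comparing coefficients in $\sum_jf_j=1$ and $\sum_jf_j(x)z^j=x$ gives
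\[
	\sum_{j=1}^M\mu_jz^j(b^j)^T=I_n
	\quad\text{and}\quad
	\sum_{j=1}^M\mu_jb^j=\sum_{j=1}^M\mu_jz^j=0.\qedhere
\]
\end{proof}

\section{Applications for the Conjecture of Jim\'enez and Nasz\'odi}
\label{sec:jn}

We begin with the plane, where one elementary observation is needed.

\begin{lemma}
\label{lem:quadrilateral}
Let $P\subseteq Q$ be convex quadrilaterals such that each side of $Q$ has a vertex of $P$ in its relative interior. Then $Q$ contains an affine image of $P$ with larger area than $P$.
\end{lemma}
\begin{proof}
Let $z^1,\ldots,z^4$ be the vertices of $Q$ in counterclockwise order, with indices taken modulo $4$. Put $v^k=z^{k+1}-z^k$, and let $u^k$ be the vertex of $P$ on $[z^k,z^{k+1}]$. The diagonals of $Q$ cross, so $sz^1+(1-s)z^3=tz^2+(1-t)z^4$ for some $s,t\in(0,1)$. This can be rewritten as $\sum_k(-1)^k\sigma_kv^k=0$ with
\[
	(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=\big(st,\ (1-s)t,\ (1-s)(1-t),\ s(1-t)\big).
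\]
Up to a factor, the only affine dependence of the $u^k$ is $\sum_k(-1)^k\alpha_ku^k=0$ with certain $\alpha_k>0$. For $\tau_k=\sigma_k/\alpha_k$, the points $u^k+\varepsilon\tau_kv^k$ satisfy the same dependence. For small $|\varepsilon|$, they are therefore the vertices of an affine image of $P$ inside $Q$. Its area is a quadratic polynomial in $\varepsilon$ with the leading coefficient $\frac12\sum_k\tau_k\tau_{k+1}\det(v^k,v^{k+1})>0$, so it has no local maximum at $\varepsilon=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jn}~(i)]
Among the nuclear maps from Lemma~\ref{lem:nuclear}, choose one with the least number $M$ of terms, and use it to pass to the setting of Lemma~\ref{lem:complementary}. For $k\neq j$, the map $x\mapsto x+f_j(x)(z^k-z^j)$ is nuclear with $M-1$ terms. Its determinant $1+f_j(z^k)-f_j(z^j)$ is therefore less than $1$. Together with $f_j(-z^j/2)=0$, this gives
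\begin{equation}
\label{eq:strict}
	f_j\Big(-\frac{z^k}2\Big)=\frac{f_j(z^j)-f_j(z^k)}2>0\quad\text{for }k\neq j.
\end{equation}

Put $P=\{x:f_j(x)\geq0\text{ for all }j\}$ and $Q=\conv\{z^1,\ldots,z^M\}$. By \eqref{eq:position}, we have $K\subseteq P\subseteq Q\subseteq L$, and $P$ has maximal area among its affine images in $Q$. By \eqref{eq:strict}, the polygon $P$ has exactly $M$ sides, one on each line $\{f_j=0\}$, and $z^j$ is the only maximizer of $f_j$ on $Q$. Hence, $Q$ has $M$ vertices, and they have the same cyclic order as the corresponding sides of $P$, namely that of the directions $\nabla f_j$.

Exactly two of the $f_j$ vanish at a vertex $u$ of $P$. Thus, $u=\sum_jf_j(u)z^j$ is a convex combination of $M-2$ consecutive vertices of $Q$ with positive coefficients. By maximality, some vertex of $P$ lies in $\bd(Q)$, so $M\leq4$. Lemma~\ref{lem:quadrilateral} excludes $M=4$. Consequently, $P=Q$ is a triangle with barycentric coordinates $f_1,f_2,f_3$.

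Suppose that $K\neq Q$ and $L\neq Q$. Then $K$ misses a vertex of $Q$, and one of the $f_j$, say $f_2$, is negative somewhere on $L$. Replacing $K$ by its image under an affine symmetry of $Q$ preserves \eqref{eq:position}, so we may assume that $z^1\notin K$. Applying Lemma~\ref{lem:complementary} to this position, we obtain as in \eqref{eq:strict} that
\[
	\sum_i g_i(z^2)f_1(y^i)=f_1\Big(-\frac{z^2}2\Big)=\frac12.
\]
Choose $i$ with $g_i(z^2)>0$ and $f_1(y^i)>0$. The lemma gives $f_2(y^i)=0$ and $g_i(z^1)=0$. Since $y^i\in K$ differs from $z^1$, we have $f_3(y^i)>0$, and so $g_i(z^3)=0$ as well. Thus, $g_i$ is a positive multiple of $f_2$. This is a contradiction because $g_i\geq0$ on $L$.
\end{proof}

For the other two parts, we work in the setting of Lemma~\ref{lem:complementary} in any dimension. We join an index $i$ of a point $y^i$ to an index $j$ of a point $z^j$, written $i\sim j$ or $j\sim i$, if $f_j(y^i)>0$. In this case, $z^j$ lies in the face $F_i=L\cap\{g_i=0\}$.

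\begin{lemma}
\label{lem:simplex}
If $y^i=y^k$ whenever $i\sim j\sim k$ for some $j$, then $K$ is a simplex.
\end{lemma}
\begin{proof}
Let $u^1,\ldots,u^m\in K$ be the distinct points among the $y^i$. They affinely span $\R^n$ by Lemma~\ref{lem:complementary}. Let $\psi_s$ be the sum of those $f_j$ that are positive at $u^s$. Then $\psi_s(u^s)=1$, and the assumption gives $\psi_s(u^t)=0$ for $t\neq s$. Hence, the $u^s$ are the vertices of a simplex with barycentric coordinates $\psi_s$. These are non-negative on $K$, so this simplex equals $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jn}~(ii)]
Suppose that $K$ is not a simplex. By Lemma~\ref{lem:simplex}, there are $i\sim j\sim k$ with $y^i\neq y^k$. Choose $\theta<\frac15$ such that $F_i$ and $F_k$ both lie in translates of $\theta L$. The numbers $\delta_l=f_l(y^i)-f_l(y^k)$ satisfy
\[
	\sum_l\delta_l=0\quad\text{and}\quad\sum_l\delta_lz^l=y^i-y^k\neq0.
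\]
Put $J=\{l:\delta_l>0\}$, $\varphi=\sum_{l\in J}f_l$, and $\delta=\sum_{l\in J}\delta_l=\varphi(y^i)-\varphi(y^k)>0$. We have $z^l\in F_i$ if $\delta_l>0$, and $z^l\in F_k$ if $\delta_l<0$. Hence, $y^i-y^k=\delta(m^+-m^-)$ for some $m^+\in F_i$ and $m^-\in F_k$, and it follows that $\varphi(m^+)-\varphi(m^-)=1$. Let $\omega=\max_L\varphi-\min_L\varphi$. Since $z^j\in F_i\cap F_k$, we get
\[
	1=\big(\varphi(m^+)-\varphi(z^j)\big)+\big(\varphi(z^j)-\varphi(m^-)\big)\leq2\theta\omega.
\]

We now bound $\omega$ from above. Let $F_i\subseteq\theta L+v$, and take any $w\in(1-\theta)L-v$. Then $F_i+w\subseteq L$, so the map
\[
	x\mapsto x+\varphi(x)w=\sum_{l\in J}f_l(x)(z^l+w)+\sum_{l\notin J}f_l(x)z^l
\]
sends $K$ into $L$. By \eqref{eq:position}, its determinant $1+\langle w,\nabla\varphi\rangle$ lies in $[-1,1]$. Letting $w$ vary gives $(1-\theta)\omega\leq2$. Altogether, $1-\theta\leq4\theta$, which contradicts $\theta<\frac15$.
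\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jn}~(iii)]
By Lemma~\ref{lem:complementary}, the non-zero affine function
\begin{equation}
\label{eq:hj}
	h_j(x)=f_j\Big(-\frac xn\Big)=\sum_k g_k(x)f_j(y^k)=\frac{(n+1)f_j(0)-f_j(x)}{n}
\end{equation}
is non-negative on $L$ and vanishes at $z^j$. For $x\in L$, we also have $-x/n\in L$, so
\[
	h_j(x)\leq h_j(x)+nh_j\Big(-\frac xn\Big)=(n+1)f_j(0).
\]

Let $j\sim i\sim l\sim k$. Then $h_j$ and $g_i$ vanish at $z^j$, while $g_i$ and $g_k$ vanish at $z^l$. We divide these three functions by their maxima on $L$ and apply the assumption twice. Since $g_k(y^k)=0$, we get
\[
	nh_j(y^k)<\max_Lh_j\leq(n+1)f_j(0).
\]
By \eqref{eq:hj}, this means that $j\sim k$. Thus, two indices $i,k$ with a common neighbor have the same neighbors, and so $g_k(y^i)=\sum_lf_l(y^i)g_k(z^l)=0$.

For $i\sim j$, formula \eqref{eq:hj} now gives $h_j(y^i)=0$, that is, $f_j(y^i)=(n+1)f_j(0)$. The point $y^i=\sum_jf_j(y^i)z^j$ is therefore determined by the neighbors of $i$, and Lemma~\ref{lem:simplex} applies.
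\end{proof}

We finish with the two consequences announced in the introduction.

\begin{corollary}
\label{cor:ball}
The convex bodies $L$ satisfying the assumption of Theorem~\ref{thm:jn}~(ii) form an open and dense set in the Hausdorff metric. This set contains every $L$ with $d_{BM}(L,\B^n)<1.01$. For all these $L$, the equality $d_G(K,L)=n$ implies that $K$ is a simplex.
\end{corollary}
\begin{proof}
The set is dense because it contains all strictly convex bodies. Let $L_m\to L$, and let $F_m$ be a face of $L_m$ that is not covered by a translate of $\theta L_m$ for any $\theta<\frac15$. A subsequence of the $F_m$ converges to a subset of a face of $L$. The least covering ratio depends continuously on both sets, so this face violates the assumption as well. This proves openness.

Now let $\B^n\subseteq L\subseteq\kappa\B^n+d$ with $\kappa<1.01$. Then $\|d\|\leq\kappa-1$, so every supporting hyperplane of $L$ has distance at least $2-\kappa$ from $d$. Each face of $L$ thus lies in a ball of radius
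\[
	\theta=\sqrt{\kappa^2-(2-\kappa)^2}=2\sqrt{\kappa-1}<\tfrac15,
\]
and hence in a translate of $\theta L$. The assumption is affinely invariant, so the claim follows.
\end{proof}

\end{document}
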